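\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\bar F}
\newcommand{\bG}{\bar G}

\begin{document}

\title[The large transaction rate limit]{On the large transaction rate limit of a
Boltzmann type price formation model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burger, Caffarelli, Markowich and Wolfram that
their Boltzmann type price formation model turns into the free boundary model of Lasry
and Lions when the transaction rate becomes infinite. Energy estimates, compactness and
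the separate identification of the limit are replaced by the inspection of one maximum
point. The proof applies to continuous data with algebraic decay. It gives uniform
convergence away from the initial time, and up to the initial time for well prepared
data.\\
{\bf Keywords: price formation, Boltzmann type equation, fast reaction limit, maximum
principle, free boundary}
\end{abstract}

\section{Two models for price formation}

\noindent The price of a good results from the trades of many agents. A mathematical
model can either keep track of these trades, or treat the price as an unknown interface
between buyers and vendors. One expects the two descriptions to agree when trading is
fast.

The interface description is due to \cite{LL}. \cite{BCMW} introduced a kinetic
description of the trades and proved that it has the model of Lasry and Lions as its
limit for large transaction rates. In this paper we give a simpler proof of their
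theorem.

Let $f=f(x,t)$ and $g=g(x,t)$ be the densities of buyers and vendors over the price
variable $x\in\R$, let $k>0$ be the transaction rate and let $a>0$ be the transaction
cost. After a rescaling of time which makes the diffusion coefficient equal to one, the
Boltzmann type model is
\begin{subequations}\label{e:boltz}
\begin{align}
f_t-f_{xx}&=-k(fg)(x,t)+k(fg)(x+a,t), & f(x,0)&=f_I(x),\\
g_t-g_{xx}&=-k(fg)(x,t)+k(fg)(x-a,t), & g(x,0)&=g_I(x).
\end{align}
\end{subequations}
Thus a trade at $x$ removes a buyer and a vendor there, and creates a buyer at $x-a$ and
a vendor at $x+a$. In the model of Lasry and Lions all trades occur at a single price
$p(t)$:
\begin{subequations}\label{e:LL}
\begin{align}
f_t-f_{xx}&=\lambda(t)\delta(x-p(t)+a)\ \text{ for } x<p(t), & f&=0\ \text{ for } x\geq p(t),\\
g_t-g_{xx}&=\lambda(t)\delta(x-p(t)-a)\ \text{ for } x>p(t), & g&=0\ \text{ for } x\leq p(t),\\
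\lambda(t)&=-f_x(p(t)-,t)=g_x(p(t)+,t).
\end{align}
\end{subequations}
This problem was analysed by \cite{MMPW} and \cite{CGGK}. \cite{CMP} and \cite{CMW}
reduced it to the heat equation by summing the densities over translates by multiples
of $a$.

\cite{BCMW} apply the same summation to \eqref{e:boltz}. The proof of their main result
(Theorem 3.5 in the arXiv version) then extracts weak limits, derives uniform estimates
for the gradients, the collision term and the time derivatives, and uses an Aubin--Lions
lemma to show that the limits have product zero. The limits are identified by an
induction over the translates, and the properties of the price are quoted from the two
papers just mentioned. The sequel \citep{BCMW2} concerns a different regime, in which
$a\to0$, and we know of no other proof of the theorem.

We keep the summation and the two heat equations found by \cite{BCMW}, and replace the
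rest of the convergence proof by Lemma \ref{l:max}. There we compare the summed buyer
density with a smooth approximation of its expected limit. At a maximum point of the
difference, \emph{both} $f$ and $g$ are bounded below independently of $k$. For large $k$
the loss term $-kfg$ makes such a maximum impossible. No subsequences and no integral
estimates are needed, and the convergence obtained is uniform, where the original proof
gives convergence in $L^2_{loc}$. The properties of the price are read off from the heat
kernel, also when the initial supports are separated by a gap.

The tools are classical. Estimating difference terms by their sign at a maximum point is
the basic device of the theory of monotone schemes, see \cite{BS}. Fast reaction limits
for systems without shifts go back at least to \cite{Evans}; see \cite{CDH} for the use
of equal diffusion coefficients. Our treatment of the price is the simplest case of the
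variation diminishing property of the Gaussian kernel, see \cite{Karlin}, and the passage
from the heat equation back to \eqref{e:LL} is that of \cite{CMP}. All these arguments
are given in full in the form in which we need them.

In Section \ref{s:heat} we solve \eqref{e:boltz} for fixed $k$ and carry out the
summation. Section \ref{s:limit} contains the convergence theorem and its proof.

\section{Summation: From trader densities to the heat equation}\label{s:heat}

\noindent We work under the following assumption on the data, which do not depend on $k$:
\begin{enumerate}[label=(\textit{\Alph*})]
\item $f_I,g_I\geq0$ are continuous, and $f_I(x)+g_I(x)=O(|x|^{-q})$ as $|x|\to\infty$
for some $q>1$.\label{a:A}
\end{enumerate}
This includes the non-negative Schwartz functions considered by \cite{BCMW}. We also
suppose that neither $f_I$ nor $g_I$ vanishes identically. Otherwise there is no trading
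and no finite price, and $f,g$ solve the heat equation for every $k$, in agreement with
formula \eqref{e:limits} below.

We write $L=\partial_t-\partial_{xx}$, $s^\pm=\max(\pm s,0)$, $S_T=\R\times[0,T]$, and
$e^{t\Delta}$ for convolution with the heat kernel. By a solution of \eqref{e:boltz} we
mean a pair of continuous functions, bounded on each $S_T$, which satisfies Duhamel's
formula. We use the standard regularity of heat potentials \citep[Chapter 1]{Friedman}:
if $\mu$ is continuous and bounded on each $S_T$, then
$D=\int_0^te^{(t-s)\Delta}\mu(\cdot,s)\,ds$ and $D_x$ are continuous; if moreover $\mu$
is locally Lipschitz in $x$ on $\{t>0\}$, then $D$ is a classical solution of $LD=\mu$
there. In particular, solutions are classical for $t>0$.

Set
\begin{align*}
F_I(x)=\sum_{l=0}^\infty f_I(x+al),\qquad G_I(x)=\sum_{l=0}^\infty g_I(x-al),\qquad
\Phi_I=F_I-G_I.
\end{align*}
By \ref{a:A} these functions are bounded and continuous, and
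$F_I(+\infty)=G_I(-\infty)=0$. The functions
\begin{align*}
\bF=e^{t\Delta}F_I,\qquad \bG=e^{t\Delta}G_I,\qquad \Phi=\bF-\bG,\qquad
u=e^{t\Delta}\big(f_I+g_I(\cdot+a)\big)
\end{align*}
do not depend on $k$. They are bounded and continuous for $t\geq0$ and smooth for $t>0$.
Dominated convergence in
$\bF(x,t)=\pi^{-1/2}\int_\R e^{-z^2}F_I(x+2\sqrt t\,z)\,dz$, and in the same formula for
$\bG$, shows that
\begin{align}\label{e:decay}
\min(\bF,\bG)\to0\quad\text{as } |x|\to\infty,\text{ uniformly for } 0\leq t\leq T.
\end{align}
Since $\Phi_I(x)-\Phi_I(x+a)=f_I(x)+g_I(x+a)$ and the heat kernel is positive, we also
have
\begin{align}\label{e:mono}
\Phi(x,t)-\Phi(x+a,t)=u(x,t)>0\quad\text{for } t>0.
\end{align}

\begin{prop}\label{p:exist}
Assume \ref{a:A}. For each $k>0$, system \eqref{e:boltz} has a unique global solution
$(f^k,g^k)$. It is non-negative, and $f^k(x,t)+g^k(x+a,t)=u(x,t)$.
\end{prop}

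\begin{proof}
Let $M=\sup u$ and $\chi(s)=\min(s^+,M)$, and replace $fg$ by $\chi(f)\chi(g)$ in
\eqref{e:boltz}. The right hand side is now globally Lipschitz in the supremum norm, so
Picard iteration gives a global solution $(f,g)$. We have $Lf\geq0$ wherever $f<0$. Hence,
for $\eta>0$, the function $f+\eta(x^2+3t)$ cannot have a negative minimum on $S_T$, and
$\eta\to0$ gives $f\geq0$. Likewise $g\geq0$. The collision terms cancel in
$f(x,t)+g(x+a,t)$, so this sum equals $u$. Therefore $f,g\leq M$ and the truncation has
no effect. Uniqueness follows from Duhamel's formula and Gronwall's inequality.
\end{proof}

\begin{prop}\label{p:sum}
Assume \ref{a:A}. The sums
\begin{align*}
F^k(x,t)=\sum_{l=0}^\infty f^k(x+al,t),\qquad G^k(x,t)=\sum_{l=0}^\infty g^k(x-al,t)
\end{align*}
are continuous for $t\geq0$ and satisfy
\begin{align}\label{e:FG}
0\leq F^k\leq\bF,\qquad 0\leq G^k\leq\bG,\qquad F^k-G^k=\Phi,\qquad LF^k=-kf^kg^k,
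\end{align}
the last equation in the classical sense for $t>0$.
\end{prop}

\begin{proof}
Let $D=k\int_0^te^{(t-s)\Delta}(f^kg^k)(\cdot,s)\,ds$, so that $LD=kf^kg^k$. From
$0\leq f^kg^k\leq Mu$ we get $0\leq D\leq kMtu$, and so $D(x,t)\to0$ as $|x|\to\infty$.
Duhamel's formula reads
\begin{align*}
f^k=e^{t\Delta}f_I-D+D(\cdot+a,t),\qquad g^k=e^{t\Delta}g_I-D+D(\cdot-a,t).
\end{align*}
When we sum over the translates, the terms containing $D$ telescope. Thus $F^k=\bF-D$
and $G^k=\bG-D$, which gives all the assertions.
\end{proof}

\section{Passing to the limit $k\to\infty$}\label{s:limit}

\noindent The candidates for the limit are
\begin{align}\label{e:limits}
f^\infty(x,t)=\Phi^+(x,t)-\Phi^+(x+a,t),\qquad g^\infty(x,t)=\Phi^-(x,t)-\Phi^-(x-a,t).
\end{align}
To obtain a single price we need the data to be well prepared:
\begin{enumerate}[label=(\textit{\Alph*}),start=2]
\item $\sup\{x: f_I(x)>0\}\leq\inf\{x: g_I(x)>0\}$.\label{a:B}
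\end{enumerate}
In this case we denote the mean of these two numbers by $p_0$.

\begin{theorem}\label{t:main}
Assume \ref{a:A}.
\begin{enumerate}
\item[(i)] As $k\to\infty$, $(f^k,g^k)\to(f^\infty,g^\infty)$ uniformly on
$\R\times[\tau,\infty)$ for every $\tau>0$, and in $L^r(S_T)$ for all $T>0$ and
$1\leq r<\infty$.
\item[(ii)] If \ref{a:B} holds as well, the convergence is uniform on
$\R\times[0,\infty)$, and $(f^\infty,g^\infty)$ solves \eqref{e:LL} with initial data
$(f_I,g_I)$. The price $p$ is continuous for $t\geq0$ and smooth for $t>0$, and
$p(0)=p_0$.
\end{enumerate}
\end{theorem}

\noindent The proof rests on two lemmas, one for each part.

\subsection{The maximum point argument}
By \eqref{e:FG}, the errors in the two summed densities coincide:
\begin{align}\label{e:m}
m^k:=F^k-\Phi^+=G^k-\Phi^-=\min(F^k,G^k)\geq0.
\end{align}
We estimate $m^k$ with the weight $t$, which allows for an initial layer.

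\begin{lemma}\label{l:max}
Assume \ref{a:A}. For every $T>0$, $t\,m^k\to0$ uniformly on $S_T$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $h(s)=\frac12\big(s+\sqrt{s^2+\eps^2}\big)$. This function is smooth,
positive and strictly increasing, with $h(s)-h(-s)=s$ and $h(s)\leq s^++\eps/2$. Put
\begin{align*}
w=F^k-h(\Phi)=G^k-h(-\Phi).
\end{align*}
Then $m^k\leq w+\eps/2$, so it suffices to show that $tw<\eps$ on $S_T$ for all large $k$.

Since $w\leq\min(\bF,\bG)$, this inequality can fail only in the set
\begin{align*}
K=\{(x,t)\in S_T:\ t\min(\bF,\bG)\geq\eps\},
\end{align*}
which by \eqref{e:decay} is a compact subset of $\R\times(0,T]$. By \eqref{e:mono} and
continuity there are constants $c,C>0$ such that on $K$
\begin{gather*}
h(\Phi(x,t))-h(\Phi(x+a,t))\geq c,\qquad h(-\Phi(x,t))-h(-\Phi(x-a,t))\geq c,\\
\bF/t+h''(\Phi)\Phi_x^2\leq C.
\end{gather*}
None of $K$, $c$, $C$ depends on $k$.

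Suppose that $tw\geq\eps$ somewhere in $S_T$. Then $tw$ attains its maximum over $S_T$ at
a point $(x,t)\in K$. There $w(x,t)\geq w(x\pm a,t)$, and therefore
\begin{align*}
f^k(x,t)&=F^k(x,t)-F^k(x+a,t)\geq h(\Phi(x,t))-h(\Phi(x+a,t))\geq c,\\
g^k(x,t)&=G^k(x,t)-G^k(x-a,t)\geq h(-\Phi(x,t))-h(-\Phi(x-a,t))\geq c.
\end{align*}
At the same point $(tw)_t\geq0$ and $(tw)_{xx}\leq0$. Using $LF^k=-kf^kg^k$ and
$L\Phi=0$ we find
\begin{align*}
0\leq\frac1tL(tw)=\frac wt+h''(\Phi)\Phi_x^2-kf^kg^k\leq C-kc^2.
\end{align*}
This is impossible for $k>C/c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (i)]
By \eqref{e:limits} and \eqref{e:m},
\begin{align}\label{e:error}
f^k-f^\infty=m^k-m^k(\cdot+a,t),\qquad g^k-g^\infty=m^k-m^k(\cdot-a,t).
\end{align}
So Lemma \ref{l:max} gives uniform convergence on $\R\times[\tau,T]$ for $0<\tau<T$. By
Proposition \ref{p:exist}, the functions $f^k$ and $g^k(\cdot+a,t)$, and hence their
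limits, lie between $0$ and $u$. As $\sup_xu(x,t)=O(t^{-1/2})$, the convergence is uniform
on $\R\times[\tau,\infty)$. As $u\in L^r(S_T)$, it also holds in $L^r(S_T)$ by dominated
convergence.
\end{proof}

\subsection{The price}
It remains to describe the zero set of $\Phi$ for well prepared data.

\begin{lemma}\label{l:price}
Assume \ref{a:A} and \ref{a:B}. For each $t>0$ the function $\Phi(\cdot,t)$ has exactly
one zero $p(t)$, and $\Phi_x(p(t),t)<0$. The function $p$ is smooth, and $p(t)\to p_0$ as
$t\to0$.
\end{lemma}

\begin{proof}
After a translation $p_0=0$, and the two numbers in \ref{a:B} are $-b$ and $b$ with
$b\geq0$. Then $F_I=0$ on $[-b,\infty)$ and $G_I=0$ on $(-\infty,b]$, so
$y\Phi_I(y)\leq0$ for all $y$. Consider
\begin{align*}
\sqrt{4\pi t}\,e^{x^2/4t}\,\Phi(x,t)=\int_\R e^{(2xy-y^2)/4t}\,\Phi_I(y)\,dy.
\end{align*}
The $x$-derivative of the right hand side is
$\frac1{2t}\int_\R e^{(2xy-y^2)/4t}\,y\Phi_I(y)\,dy<0$. As $x\to+\infty$, the integral over
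$y<0$ stays bounded and the integral over $y>0$ tends to $-\infty$. Symmetrically, the
right hand side tends to $+\infty$ as $x\to-\infty$. So there is exactly one zero $p(t)$,
and $\Phi_x<0$ there. The implicit function theorem shows that $p$ is smooth.

Now fix $x>0$ and write
\begin{align*}
\sqrt{4\pi t}\,e^{(x+b)^2/4t}\,\Phi(x,t)
=\int_\R e^{[(x+b)^2-(x-y)^2]/4t}\,\big(F_I(y)-G_I(y)\big)\,dy.
\end{align*}
The exponent is negative where $F_I>0$. It is positive on $(b,b+2x)$, and
$G_I\geq g_I$ does not vanish identically on this interval. As $t\to0$, the contribution
of $F_I$ therefore stays bounded, while that of $G_I$ tends to $-\infty$. Hence
$\Phi(x,t)<0$, that is $p(t)<x$, for small $t$. In the same way $p(t)>-x$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (ii)]
Under \ref{a:B} we have $\min(F_I,G_I)=0$. Thus $\Phi_I^+=F_I$ and $\Phi_I^-=G_I$, and the
continuous functions \eqref{e:limits} have the initial values $f_I$ and $g_I$. Moreover,
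by continuity and \eqref{e:decay}, $m^k\leq\min(\bF,\bG)\to0$ as $t\to0$, uniformly in $x$
and $k$. Together with \eqref{e:error} and part (i), this gives uniform convergence on
$\R\times[0,\infty)$.

Let $p$ be as in Lemma \ref{l:price} and put $\lambda(t)=-\Phi_x(p(t),t)>0$. The function
$\Phi^+$ equals $\Phi$ for $x\leq p(t)$ and zero for $x\geq p(t)$. So it is continuous, it
solves the heat equation on both sides of the smooth curve $x=p(t)$, and its
$x$-derivative jumps by $\lambda(t)$ across the curve. Since $\Phi^-=\Phi^+-\Phi$, we
obtain
\begin{align}\label{e:kink}
L\Phi^+=L\Phi^-=-\lambda(t)\delta(x-p(t))\quad\text{in }\mathcal D'(\R\times(0,\infty)).
\end{align}
By \eqref{e:limits} it follows that
\begin{align*}
Lf^\infty&=\lambda(t)\big[\delta(x-p(t)+a)-\delta(x-p(t))\big],\\
Lg^\infty&=\lambda(t)\big[\delta(x-p(t)-a)-\delta(x-p(t))\big].
\end{align*}
Restricted to $x<p(t)$ and to $x>p(t)$ respectively, these are the differential equations
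in \eqref{e:LL}. Finally, $f^\infty=0$ for $x\geq p(t)$ and $f^\infty=\Phi$ on
$[p(t)-a,p(t)]$, while $g^\infty=0$ for $x\leq p(t)$ and $g^\infty=-\Phi$ on
$[p(t),p(t)+a]$. Hence $-f^\infty_x(p(t)-,t)=g^\infty_x(p(t)+,t)=\lambda(t)$.
\end{proof}

\begin{rem}
The limit of the transaction volume, also identified by \cite{BCMW}, follows at once. By
\eqref{e:FG} and Lemma \ref{l:max}, $kf^kg^k=-LF^k\to-L\Phi^+$ in
$\mathcal D'(\R\times(0,\infty))$. Under \ref{a:B} this limit is
$\lambda(t)\delta(x-p(t))$, by \eqref{e:kink}.
\end{rem}

\begin{rem}
The restriction $\tau>0$ in Theorem \ref{t:main} (i) cannot be dropped in general. Indeed
$f^\infty g^\infty=0$ for all $t\geq0$, because $0\leq f^\infty\leq\Phi^+$ and
$0\leq g^\infty\leq\Phi^-$, whereas $f^kg^k=f_Ig_I$ at $t=0$ for every $k$.
\end{rem}

\begin{thebibliography}{99}

\bibitem[Barles and Souganidis(1991)]{BS}
G.~Barles and P.~E. Souganidis, Convergence of approximation schemes for fully nonlinear
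second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.

\bibitem[Burger et~al.(2013)]{BCMW}
M.~Burger, L.~Caffarelli, P.~A. Markowich and M.-T. Wolfram, On a Boltzmann-type price
formation model, \emph{Proc. R. Soc. A} 469 (2013), 20130126; arXiv:1302.5650.

\bibitem[Burger et~al.(2014)]{BCMW2}
M.~Burger, L.~Caffarelli, P.~A. Markowich and M.-T. Wolfram, On the asymptotic behavior
of a Boltzmann-type price formation model, \emph{Commun. Math. Sci.} 12 (2014),
1353--1361.

\bibitem[Caffarelli et~al.(2011a)]{CMP}
L.~A. Caffarelli, P.~A. Markowich and J.-F. Pietschmann, On a price formation free
boundary model by Lasry and Lions, \emph{C. R. Math. Acad. Sci. Paris} 349 (2011),
621--624.

\bibitem[Caffarelli et~al.(2011b)]{CMW}
L.~A. Caffarelli, P.~A. Markowich and M.-T. Wolfram, On a price formation free boundary
model by Lasry and Lions: the Neumann problem, \emph{C. R. Math. Acad. Sci. Paris} 349
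(2011), 841--844.

\bibitem[Chayes et~al.(2009)]{CGGK}
L.~Chayes, M.~d.~M. Gonz\'alez, M.~P. Gualdani and I.~Kim, Global existence and
uniqueness of solutions to a model of price formation, \emph{SIAM J. Math. Anal.} 41
(2009), 2107--2135.

\bibitem[Crooks et~al.(2007)]{CDH}
E.~C.~M. Crooks, E.~N. Dancer and D.~Hilhorst, On long-time dynamics for
competition-diffusion systems with inhomogeneous Dirichlet boundary conditions,
arXiv:0707.1771 (2007).

\bibitem[Evans(1980)]{Evans}
L.~C. Evans, A convergence theorem for a chemical diffusion-reaction system,
\emph{Houston J. Math.} 6 (1980), 259--267.

\bibitem[Friedman(1964)]{Friedman}
A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem[Karlin(1968)]{Karlin}
S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem[Lasry and Lions(2007)]{LL}
J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

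\bibitem[Markowich et~al.(2009)]{MMPW}
P.~A. Markowich, N.~Matevosyan, J.-F. Pietschmann and M.-T. Wolfram, On a parabolic free
boundary equation modeling price formation, \emph{Math. Models Methods Appl. Sci.} 19
(2009), 1929--1957.

\end{thebibliography}

\end{document}
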